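\documentclass[10pt]{amsart}
\usepackage[left=1.3in,right=1.3in,bottom=1in,top=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fu}{\mathfrak u}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SO}{\mathrm{SO}}
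\newcommand{\SU}{\mathrm{SU}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Unitary Conical Representations]{Unitary Conical Representations for General Direct Limits of Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dawson and \'Olafsson classified the unitary conical representations of a direct limit of compact-type symmetric spaces, assuming that the system is propagated and admissible and that the conical vector is locally finite. We remove all three assumptions. We then treat the noncompact-type side, where even the existence of nontrivial unitary conical representations was left open, and classify them for every infinite-dimensional direct limit of irreducible symmetric spaces. In infinite rank only the trivial representation is conical. In finite rank the conical representations correspond to the compactly supported measure classes on an explicit set of real weights, and an irreducible unitary representation is conical if and only if it is spherical.
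\end{abstract}

\maketitle

\section{Introduction}

A noncompact-type Riemannian symmetric space $G/K$ comes with a second homogeneous space, the space $G/MN$ of its horocycles. Analysis on the first is governed by spherical representations, which have a $K$-fixed vector. Analysis on the second is governed by conical representations, which have an $MN$-fixed vector or distribution vector. Helgason \cite{He70} showed that the two notions agree for irreducible finite-dimensional representations. These representations are unitary for the compact dual group $U$.

Increasing chains of symmetric spaces give rise to infinite-dimensional groups $G_\infty$ and $U_\infty$. For the classical chains, their spherical representations are well understood (see \cite{Ol78,Ol90,RKV,DOW}). Hilgert and \'Olafsson \cite{HO} introduced the corresponding horocycle spaces, and Dawson and \'Olafsson \cite{DO} classified the unitary conical representations of $U_\infty$. They showed that the irreducible ones are highest-weight representations and that the others are direct integrals over compact sets of weights. Their theorem assumes that the chain is \emph{propagated} and \emph{admissible}, and that the conical vector is locally finite. They ask whether propagation implies admissibility, and whether $G_\infty$ itself has unitary conical representations \cite[Sections 3.3 and 7]{DO}.

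In this paper, we first classify the unitary conical representations of $U_\infty$ for an arbitrary chain, allowing the conical vector to be a distribution vector (Theorem~\ref{compact}). They correspond to the measure classes on an explicit projective limit of free monoids, and those of \cite{DO} are the compactly supported classes. We also show that a propagated chain need not be admissible.

Our main result concerns $G_\infty$, for any chain of irreducible symmetric spaces of unbounded dimension. If the rank is infinite, the only unitary conical representation is the trivial one (Theorem~\ref{infinite}). If the rank is $p<\infty$, the group is $\SO_0(p,\infty)$, $\SU(p,\infty)$ or $\Sp(p,\infty)$ up to a covering. We show that its unitary conical representations are exactly the direct integrals
\[
\int_{\cW}^\oplus \rho_\nu\,dm(\nu),\qquad m\text{ compactly supported},
\]
where $\cW\subset\R^p$ is an explicit set that parametrizes the irreducible spherical representations $\rho_\nu$ (Theorem~\ref{finite}). Thus Helgason's theorem holds for all irreducible unitary representations of these groups. Moreover, the conical distribution vector of $\rho_\nu$ is unique up to a scalar.

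Several ingredients are known. On the compact side, the measure is built from norms of isotypic components, as in \cite[Theorem 6.4]{DO}. In finite rank, the representations $\rho_\nu$ and the semigroup method of Section~\ref{semigroup} are due to Olshanskii \cite{Ol78,Ol90}, and $\cW$ comes from the classification of unitary highest-weight modules \cite{Ol80,EHW}. We construct conical vectors as boundary values of a reproducing kernel, following an idea that Neretin and Olshanskii \cite{NO} developed for $\mathrm O(p,q)$. The main new points are that this construction gives \emph{all} conical distribution vectors (Theorem~\ref{exhaustion}), and that the order of an $N$-fixed distribution vector grows linearly with the rank (Theorem~\ref{order}).

The paper is organized as follows. Section 2 contains the finite-dimensional material, and Section 3 introduces direct limits and conical representations. Sections 4 and 5 treat the compact-type and noncompact-type sides. Section 6 says what remains open, and an appendix supplies two case-by-case arguments.

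\section{Finite-Dimensional Riemannian Symmetric Spaces}

\subsection{Basic Definitions}
Let $U$ be a compact simply-connected Lie group with an involution $\theta$, let $K=U^\theta$, and let $G\subset U_\C$ be the c-dual group, so that $\fg=\fk\oplus\fp$ and $\fu=\fk\oplus i\fp$. A maximal abelian subspace $\fa\subset\fp$ and a positive system $\Sigma^+$ of restricted roots determine the groups $A$, $N$ and $M=Z_K(\fa)$. The \textbf{rank} is $r=\dim\fa$. By \cite[Theorem 7.53]{Kn},
\begin{equation}\label{M}
M\subset\exp(i\fa)\exp(\fm).
\end{equation}
Let $\Lambda^+$ be the set of $\mu\in\fa^*$ with $\ip\mu\alpha/\ip\alpha\alpha\in\Z^+=\{0,1,\dots\}$ for all $\alpha\in\Sigma^+$. It is the free monoid on the fundamental weights $\xi_1,\dots,\xi_r$. We identify finite-dimensional representations of $U$ and of $G$.

\begin{theorem}[{\cite[p.~535]{He84}, \cite[p.~79]{He70}}]\label{CH}
An irreducible finite-dimensional representation has a nonzero $K$-fixed vector if and only if it has a nonzero $MN$-fixed vector. These representations $V_\mu$ are parametrized by their highest restricted weights $\mu\in\Lambda^+$. One has $V_\mu^K=\C e_\mu$ and $V_\mu^{MN}=\C v_\mu$, where $v_\mu$ is a unit highest-weight vector and $\ip{v_\mu}{e_\mu}\ne0$.
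\end{theorem}

\subsection{Distribution Vectors}
All Hilbert spaces are separable. Let $(\pi,\cH)$ be a unitary representation of $H$, where $H$ is $G$ or $U$. For a smooth vector $w$, let $\|w\|_s$ be the maximum of $\|d\pi(D)w\|$ over all monomials $D$ of degree at most $s$ in a fixed basis of the Lie algebra. A \textbf{distribution vector of order at most $s$} is a conjugate-linear functional $w\mapsto\ip\eta w$ on the smooth vectors with $|\ip\eta w|\le C\|w\|_s$. For $f\in C_c^\infty(H)$, the distribution vector $\pi(f)\eta$ is a smooth vector. We use three standard facts.
\begin{itemize}
\item[(D1)] A dense invariant subspace of $\cH$ consisting of smooth vectors is dense in the space of smooth vectors for each norm $\|\cdot\|_s$ \cite{Po}.
\item[(D2)] There are $f_1,f_2\in C_c(H)$ and $D$ in the enveloping algebra such that $w=\pi(f_1)d\pi(D)w+\pi(f_2)w$ for all smooth $w$. (Cut off a local fundamental solution of a high power of a Laplacian.)
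\item[(D3)] $\|\pi(g)w\|_s\le C_s\|\Ad(g^{-1})\|^s\|w\|_s$.
\end{itemize}

\subsection{The Order of an $N$-Fixed Distribution Vector}
We need the following case of \cite[Theorem 1.1]{Oh}. Let $\pi$ be a unitary representation of $\SL(r,\R)$, $r\ge3$, without nonzero fixed vectors. For each smooth vector $w$ and each $\varepsilon>0$,
\begin{equation}\label{Oh}
|\ip{\pi(g)w}{w}|\le C_{w,\varepsilon}\prod_{i\le r/2}\bigl(y_i/y_{r+1-i}\bigr)^{-(1-\varepsilon)/2},
\end{equation}
where $y_1\ge\dots\ge y_r$ are the singular values of $g$. The bound is stated in \cite{Oh} for $\SO(r)$-finite vectors, with a constant polynomial in the dimensions of the spaces they generate. It passes to smooth vectors by summing over $\SO(r)$-types.

The next proof compares invariant distributions with the decay of unipotent averages, a relation familiar from the horocycle flow \cite{FF}.

\begin{theorem}\label{order}
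Let $s\ge1$ and suppose that $\fg$ is simple of rank $r\ge8s+2$. In a unitary representation of $G$, every $N$-fixed distribution vector of order at most $s$ is a $G$-fixed vector.
\end{theorem}

\begin{proof}
Let $\eta$ be such a distribution vector. We may assume that $\cH^G=0$, and must show that $\eta=0$. Since $r\ge10$, the restricted root system is classical. In suitable coordinates its roots are among $\pm e_i\pm e_j$, $\pm e_i$, $\pm2e_i$, and the roots $e_i-e_{i+1}$, $1\le i<r$, are simple. Normalized root vectors for these simple roots, together with their images under $-\theta$, satisfy the Serre relations. As $G\subset U_\C$, we obtain a homomorphism $\SL(r,\R)\to G$. Its image has no nonzero fixed vector, by the Howe--Moore theorem \cite{HM}.

Put $h=\lfloor r/2\rfloor\ge4s+1$. For $t\in\R^h$ let $n_t\in N$ be the image of $\exp\sum_i t_iE_{2i-1,2i}$. By \eqref{Oh}, every smooth vector $w$ satisfies
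\begin{equation}\label{decay}
|\ip{\pi(n_t)w}{w}|\le C_{w,\varepsilon}\prod_{i=1}^h(1+|t_i|)^{-1+\varepsilon}.
\end{equation}
Let $Y\in\fa$ be the sum of the coroots of the roots $e_{2i-1}-e_{2i}$, $i\le h$. Then $e_j(Y)\in\{0,\pm1\}$, so the eigenvalues of $\operatorname{ad}Y$ lie in $[-2,2]$. Since $[Y,\log n_t]=2\log n_t$, the operator $\Ad(n_t)$ is a polynomial of degree at most $2$ in $t$.

Fix a smooth vector $w$ and put $w_T=T^{-h}\int_{[0,T]^h}\pi(n_t)w\,dt$ for $T\ge1$. If $D$ has degree at most $s$, there are smooth vectors $w_\beta$, independent of $T$, such that
\[
d\pi(D)w_T=\sum_{|\beta|\le2s}T^{-h}\int_{[0,T]^h}t^\beta\pi(n_t)w_\beta\,dt .
\]
By \eqref{decay}, each summand has squared norm $O(T^{4s-h+\varepsilon h})$. Taking $\varepsilon<1/h$ gives $\|w_T\|_s\to0$. Hence $\ip\eta w=\ip\eta{w_T}\to0$.
\end{proof}

The linear growth is optimal up to the constant. Indeed, $\SL(r+1,\R)$ acts unitarily on $L^2(\R\mathrm P^r)$, and evaluation at the $N$-fixed point has order at most $\lfloor r/2\rfloor+1$.

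\section{Direct Limits of Groups and Symmetric Spaces}

\subsection{Direct Systems}
Let $\fu_1\subset\fu_2\subset\cdots$ be compact semisimple Lie algebras with compatible involutions. We attach an index $n$ to the objects of Section 2. As in \cite{DO}, we choose $\fa_n\subset\fa_{n+1}$ and $\Sigma_n^+\subset\Sigma_{n+1}^+|_{\fa_n}$, which is always possible. We write $U_\infty$, $G_\infty$, $K_\infty$ for the direct limits and call $\sup r_n$ the \textbf{rank} of the system. The maps $U_n\to U_{n+1}$ may have finite kernels. This plays no role, and we write them as inclusions.

The system is \textbf{admissible} if $M_nN_n\subset M_{n+1}N_{n+1}$ for all $n$. It is \textbf{propagated} if each simple restricted root extends uniquely to a simple root at later levels and the Dynkin diagrams keep their type and grow only at one end \cite[Definition 3.1]{DO}. We assume neither condition.

\subsection{Definition of Conical Representations}
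Let $(\pi,\cH)$ be a unitary representation of $H_\infty$, where $H$ stands for $U$ or $G$. Let $\cH_n^{-\infty}$ be the space of distribution vectors for $H_n$. By (D1), restriction embeds $\cH_n^{-\infty}$ in $\cH_{n+1}^{-\infty}$, and it does not increase the order. The \textbf{distribution vectors} of $\pi$ are the elements of
\[
\cH^{-\infty}=\bigcup_n\cH_n^{-\infty}.
\]
The vectors that are smooth for every $H_n$ form a Fr\'echet space, which is dense in $\cH$ by \cite{Da}. By (D1), $\cH^{-\infty}$ is exactly its continuous antidual. We call $\eta\in\cH^{-\infty}$ \textbf{cyclic} if the vectors $\pi(f)\eta$, with $f\in C_c^\infty(H_n)$ and $n$ large, span a dense subspace.

\begin{definition}
A distribution vector is \textbf{conical} if it is fixed by $M_n$ and annihilated by $\fn_n$ for all $n$. A unitary representation of $U_\infty$ or $G_\infty$ is \textbf{conical} if it has a nonzero cyclic conical distribution vector.
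\end{definition}

For $U_\infty$, the definition in \cite{DO} further requires $\eta$ to be a \textbf{locally finite} vector, that is, a vector of $\cH$ which is $U_n$-finite for all $n$. For $G_\infty$ one has to allow distribution vectors, since an $N_n$-fixed vector of $\cH$ is $G_n$-fixed \cite{HM}. An irreducible representation is \textbf{spherical} if it has a nonzero $K_\infty$-fixed vector.

\subsection{Highest-Weight Representations}
Let $\fq_{n,j}\subset\fg_n$ be the maximal parabolic subalgebra that stabilizes the highest-weight line of $V_{\xi_{n,j}}$. Put
\[
J_n=\{\,j : \fm_k+\fn_k\subset\fq_{n,j}\text{ for all }k\le n\,\},\qquad
\Lambda_n^c=\sum_{j\in J_n}\Z^+\xi_{n,j}.
\]
For an admissible system, $\Lambda_n^c=\Lambda_n^+$.

\begin{lemma}\label{face}
Let $\mu\in\Lambda_n^+$. Then $v_\mu$ is fixed by $M_kN_k$ for all $k\le n$ if and only if $\mu\in\Lambda_n^c$. In that case $\mu|_{\fa_k}\in\Lambda_k^c$ for $k\le n$, and $v_\mu$ is the highest-weight vector of a $U_k$-submodule isomorphic to $V_{\mu|_{\fa_k}}$.
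\end{lemma}

\begin{proof}
Write $\mu=\sum c_j\xi_{n,j}$ and realize $v_\mu$ as $\bigotimes_j v_{\xi_{n,j}}^{\otimes c_j}$. If $M_kN_k$ fixes this tensor, it stabilizes the line through each factor. This proves necessity.

Conversely, let $\xi=\xi_{n,j}$ with $j\in J_n$. The algebra $\fn_k$ acts nilpotently and stabilizes $\C v_\xi$, so it annihilates $v_\xi$. By \eqref{M} and $\fa_k\subset\fa_n$, the group $M_k$ stabilizes $\C v_\xi$. It also fixes $e_\xi$, and $\ip{v_\xi}{e_\xi}\ne0$, so it fixes $v_\xi$.

Finally, each nonzero $U_k$-isotypic component of $v_\mu$ is $M_kN_k$-fixed and has $\fa_k$-weight $\mu|_{\fa_k}$. By Theorem~\ref{CH} there is only one such component, and it is a highest-weight vector of type $\mu|_{\fa_k}$. The first assertion, applied at level $k$, gives $\mu|_{\fa_k}\in\Lambda_k^c$.
\end{proof}

We may therefore form the Polish space
\[
\Lambda^c=\varprojlim\Lambda_n^c .
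\]
The \textbf{cylinder sets} $B_\mu=\{\lambda:\lambda|_{\fa_n}=\mu\}$, $\mu\in\Lambda_n^c$, form a basis of its topology. For $\lambda\in\Lambda^c$ we embed the spaces $V_{\lambda|_{\fa_n}}$ in one another by identifying their highest-weight vectors, as in \cite{W,DO}. Completing the union gives a unitary representation $(\pi_\lambda,\cH_\lambda)$ of $U_\infty$ with a cyclic conical unit vector $v_\lambda$. The functions $\lambda\mapsto\ip{\pi_\lambda(g)v_\lambda}{v_\lambda}$ are locally constant, so the sections $\pi_\lambda(g)v_\lambda$ define a measurable field. For a $\sigma$-finite Borel measure $m$ on $\Lambda^c$, we write $(\pi_m,\cH_m)$ for the direct integral.

\section{Conical Representations on the Compact-Type Side}

\subsection{Classification and Disintegration}

\begin{theorem}\label{compact}
Let $U_\infty/K_\infty$ be any direct limit of simply-connected compact-type symmetric spaces.
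\begin{enumerate}
\item Up to equivalence, the unitary conical representations of $U_\infty$ are the $\pi_m$, where $m$ is a nonzero finite Borel measure on $\Lambda^c$.
\item One has $\pi_m\cong\pi_{m'}$ if and only if $m$ and $m'$ have the same null sets. The commutant of $\pi_m$ is $L^\infty(m)$.
\item The irreducible conical representations are the $\pi_\lambda$, $\lambda\in\Lambda^c$. Every conical distribution vector of $\pi_\lambda$ is a multiple of $v_\lambda$.
\item The representation $\pi_m$ has a locally finite cyclic conical vector if and only if $m$ has compact support.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $m$ be a measure which is finite on the cylinder sets of some level $n_0$. For $n\ge n_0$ and $\mu\in\Lambda_n^c$, put $u_\mu=\int_{B_\mu}^\oplus v_\lambda\,dm$. Then $\|u_\mu\|^2=m(B_\mu)$. By Lemma~\ref{face}, $u_\mu$ is zero or is the highest-weight vector of a copy of $V_\mu$. Let $\cH_m^{(n)}$ be the orthogonal sum of these copies. Each $u_\mu$ is a sum of vectors $u_\nu$ of level $n+1$, so these spaces increase with $n$. The closure of their union is invariant and contains $\int^\oplus\varphi(\lambda)v_\lambda\,dm$ for all $\varphi\in L^2(m)$. Hence it is $\cH_m$. If $m$ is finite, then $v=\int^\oplus v_\lambda\,dm$ has the $u_\mu$ as its isotypic components at each level, so $v$ is conical and cyclic.

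Now let $\eta\in\cH_{n_0}^{-\infty}$ be conical for some representation $\pi$. For $n\ge n_0$, the $U_n$-isotypic projections $E_\mu$ are given by smooth functions on $U_n$, so $\eta_\mu=E_\mu\eta$ lies in $\cH$. This vector is fixed by $M_kN_k$ for $k\le n$. By Theorem~\ref{CH} and Lemma~\ref{face}, it vanishes unless the type $\mu$ belongs to $\Lambda_n^c$, and otherwise it is zero or a highest-weight vector. For $\nu\in\Lambda_{n+1}^c$, the projections $E_\nu$ and $E_\mu$ commute, and $\eta_\nu$ has $U_n$-type $\nu|_{\fa_n}$. Thus we have an orthogonal sum
\begin{equation}\label{branch}
\eta_\mu=\sum_{\nu\in\Lambda_{n+1}^c,\ \nu|_{\fa_n}=\mu}\eta_\nu .
\end{equation}
Kolmogorov's theorem, applied on each cylinder set of level $n_0$, gives a measure $m$ with $m(B_\mu)=\|\eta_\mu\|^2$. The assignments $u_\mu\mapsto\eta_\mu$ define $U_n$-equivariant isometries $\cH_m^{(n)}\to\cH$, which are compatible by \eqref{branch}. They extend to an equivariant isometry $\cH_m\to\cH$. Its range contains $\pi(f)\eta=\sum_\mu\pi(f)\eta_\mu$ for $f\in C^\infty(U_n)$, so it is onto if $\eta$ is cyclic. Replacing $m$ by an equivalent finite measure proves (1).

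Let $m$ be finite and let $w\in\cH_m$ be conical. Its projection onto $\cH_m^{(n)}$ lies in the closed span of the $u_\mu$, by Theorem~\ref{CH}. Letting $n\to\infty$, we see that the conical vectors in $\cH_m$ are exactly the $\varphi v$ with $\varphi\in L^2(m)$. On these vectors, $E_\mu$ is multiplication by $1_{B_\mu}$. An intertwining operator $T:\cH_m\to\cH_{m'}$ therefore induces an operator $L^2(m)\to L^2(m')$ which commutes with multiplication by bounded Borel functions. If $T$ is unitary, so is this operator, and $m$ and $m'$ have the same null sets. The converse is clear. If $m=m'$, the induced operator is multiplication by a function in $L^\infty(m)$, and so is $T$, because $v$ is cyclic. This proves (2).

By (2), $\pi_m$ is irreducible exactly when $m$ is concentrated at a point. If $\eta$ is a conical distribution vector of $\pi_\lambda$, then iterating \eqref{branch} shows that each $\eta_\mu$ is a conical vector, hence a multiple of $v_\lambda$. This gives (3).

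A conical vector is locally finite exactly when, at each level, only finitely many cylinder sets have positive mass for its measure. This says that the support is compact. The support depends only on the measure class, so (4) follows.
\end{proof}

The next statement is proved for propagated systems in \cite{DOW} by means of the $c$-function. It holds without propagation.

\begin{corollary}
If the $\fg_n$ are simple and the rank is infinite, no nontrivial irreducible conical representation of $U_\infty$ is spherical.
\end{corollary}

\begin{proof}
Let $\lambda\ne0$ and let $e\in\cH_\lambda$ be a $K_\infty$-fixed unit vector. Its projection onto some $V_{\lambda|_{\fa_n}}$ is nonzero, so $\ip e{v_\lambda}\ne0$ by Theorem~\ref{CH}. For large $n$, the Weyl group orbit of $\lambda|_{\fa_n}$ spans $\fa_n^*$. Hence $v_\lambda$ has at least $r_n$ mutually orthogonal $K_n$-translates. Bessel's inequality gives $r_n|\ip e{v_\lambda}|^2\le1$, a contradiction.
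\end{proof}

\subsection{Two Examples}
\emph{Propagation does not imply admissibility.} Let $\fg_n=\mathfrak{so}(p_n,q_n)$ with the standard inclusions, where $(p_n,q_n)$ runs through
\[
(2,7),\ (4,7),\ (4,9),\ (6,9),\ (6,11),\dots
\]
Write $f_i^+$ and $f_i^-$ for the positive and negative basis vectors. Let $\fa_n$ be spanned by the boosts in the planes $(f_i^+,f_i^-)$, $i\le p_n$, with simple roots $e_1,e_2-e_1,e_3-e_2,\dots$. This system is propagated, of type $B$. However, $\fm_n$ is alternately $\mathfrak{so}(5)$ and $\mathfrak{so}(3)$. Since $M_nN_n\cap K_n=M_n$, no choice of the $\fa_n$ makes this system admissible.

The conclusion of \cite{DO} fails here as well. The algebra $\fq_{n,j}$ is the stabilizer of the span of the vectors $f_i^++f_i^-$, $j\le i\le p_n$. When $p_n>p_{n-1}$, the algebra $\fm_{n-1}$ contains the rotation in the plane $(f^-_{p_n},f^-_{p_n+1})$, which preserves none of these subspaces. Thus $J_n=\emptyset$ for these $n$, and $\Lambda^c=\{0\}$.

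\smallskip
\emph{Smooth conical representations need not decompose discretely.} For propagated admissible systems they do \cite[Theorem 5.7]{DO}. Take $G_n=\SL(n,\R)$ with the standard inclusions and diagonal $\fa_n$. Enumerate the rationals as $q_1,q_2,\dots$ and declare $e_i-e_j$ positive if $q_i<q_j$. This system is admissible. For $t\in[0,1]$ put $\lambda^t=2\sum_{q_i<t}e_i$. At level $n$, this weight is the highest weight of a submodule of $\bigwedge^j\C^n\otimes\bigwedge^j\C^n$ for some $j$. Hence $\|d\pi_{\lambda^t}(X)\|$ is at most twice the trace norm of $X\in\fu_\infty$. Let $m$ be the image of Lebesgue measure under the injective map $t\mapsto\lambda^t$. Then all vectors of $\pi_m$ are smooth. Since $m$ has no atoms, Theorem~\ref{compact} shows that $\pi_m$ has no irreducible subrepresentation.

\section{Conical Representations on the Noncompact-Type Side}

In this section each $\fg_n$ is simple and $\dim\fg_n\to\infty$. The embeddings are arbitrary.

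\subsection{Infinite Rank}

\begin{theorem}\label{infinite}
If the rank is infinite, the only unitary conical representation of $G_\infty$ is the trivial representation.
\end{theorem}

\begin{proof}
A conical distribution vector $\eta$ has order at most $s$ for all large $n$, with $s$ independent of $n$. By Theorem~\ref{order}, $\eta$ is a $G_n$-fixed vector once $r_n\ge8s+2$.
\end{proof}

\subsection{Finite Rank: Olshanskii's Semigroup}\label{semigroup}
Suppose from now on that the rank is $p<\infty$. We discard finitely many terms of the system. By Lemma~\ref{standard} we may then take $G_n$ to be $\SO_0(p,n)$, $\SU(p,n)$ or $\Sp(p,n)$, $n>p$, with the standard inclusions. Let $\F$ be $\R$, $\C$ or $\HH$ accordingly. For $\F=\R$ we have divided by a central subgroup of $M_n\subset K_n$, which acts trivially in conical and spherical representations.

The group $G_\infty$ acts on matrices $X=\binom az$ over $\F$, where $a$ has size $p\times p$ and $z$ has size $\infty\times p$ and finitely many nonzero entries. It preserves the pairing
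\[
[X,X']=a'^*a-z'^*z .
\]
Let $L$ be the identity component of $\GL(p,\F)$. Let $K_L$, $M_L$ and $N_L$ be its subgroups of unitary, diagonal unitary and lower unipotent matrices. Let $\iota$ consist of the first $p$ columns of the infinite identity matrix, and put
\[
x_r=\binom{1}{r\iota}\qquad(0\le r\le1).
\]
The columns of $x_1$ span a maximal isotropic subspace. Let $Q_n$ be its stabilizer in $G_n$. The equation $qx_1=x_1\omega(q)$ defines a surjective homomorphism $\omega:Q_n\to L$, whose kernel we call $R_n$. It identifies $A$ with the positive diagonal matrices, and
\[
M_nN_n=\omega^{-1}(M_LN_L).
\]

The stabilizer $K'$ of $x_0$ in $G_\infty$ is $\SO(\infty)$, $\SU(\infty)$ or $\Sp(\infty)$, acting on the block $z$. Let $K'(n)\subset K'$ be the subgroup that fixes $\F^n\subset\F^\infty$ pointwise. It commutes with $G_n$, and it fixes $x_1$ if $n\ge p$. Let $k_n\in K'\cap G_{2n}$ be the matrix $\left(\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right)$. Given a unitary representation $(\pi,\cH)$ of $G_\infty$, let $P$ be the orthogonal projection onto $\cH_0=\cH^{K'}$.

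\begin{lemma}[Olshanskii]\label{swap}
If $u$ and $u'$ are fixed by $K'(n)$, then $\ip{Pu}{u'}=\ip{\pi(k_n)u}{u'}$.
\end{lemma}

\begin{proof}
For $j\ge n$ choose $h_j\in K'(n)k_n$ with $h_j\F^n\perp\F^j$. Then $\ip{\pi(h_j)u}{u'}=\ip{\pi(k_n)u}{u'}$. The vector $\pi(h_j)u$ is fixed by $K'\cap G_j$, so every weak limit point of this sequence lies in $\cH_0$. Since $P\pi(h_j)u=Pu$, the sequence converges weakly to $Pu$.
\end{proof}

Let $L^+=\{c\in L:c^*c\ge1\}$, a semigroup stable under $c\mapsto c^*$. If $gx_0=\binom cz$, then $z^*z=c^*c-1$, which determines $z$ up to $K'$. Thus $g\mapsto[gx_0,x_0]$ identifies $K'\backslash G_\infty/K'$ with $L^+$. The polar decomposition gives a continuous section of this map with values in $G_{p+1}$. We can therefore define a strongly continuous family of contractions on $\cH_0$ by $\tau([gx_0,x_0])=P\pi(g)|_{\cH_0}$. It satisfies $\tau(c^*)=\tau(c)^*$ and
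\begin{equation}\label{coefficient}
\ip{\pi(g)u}{\pi(h)u'}=\ip{\tau([gx_0,hx_0])u}{u'}\qquad(u,u'\in\cH_0).
\end{equation}
For $g,h\in G_n$ we have $[gk_nhx_0,x_0]=[gx_0,x_0][hx_0,x_0]$. Lemma~\ref{swap}, applied to $\pi(h)u$ and $\pi(g^{-1})u'$, now shows that $\tau$ is a representation of $L^+$.

By \eqref{coefficient}, if two representations are generated by their $K'$-fixed vectors, then their unitary intertwining operators correspond bijectively to those of the associated representations of $L^+$. In particular, if $\cH_0$ generates $\cH$, then $\pi$ and $\tau$ have isomorphic commutants.

For scalars $t\ge1$ we have $\tau(t)=t^{-S}$, where $S\ge0$ is self-adjoint and its spectral projections commute with $\tau$. Let $Z\subset M_L$ be the largest compact connected normal subgroup of $L$. It is $\mathrm U(1)$ if $\F=\C$, it is $\Sp(1)$ if $\F=\HH$ and $p=1$, and otherwise it is trivial. We call a closed $\tau$-invariant subspace $\cK\subset\cH_0$ \textbf{regular} if $S$ is bounded on $\cK$ and $Z$ acts trivially on it.

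Let
\[
\cP=\{\nu\in\R^p:\nu_i-\nu_{i+1}\in2\Z^+\text{ for }1\le i<p\}.
\]
By Theorem~\ref{CH}, for each $\nu\in\cP$ there is an irreducible finite-dimensional representation $\tau_\nu$ of $L$ with an $M_LN_L$-fixed vector of weight $\operatorname{diag}(t_1,\dots,t_p)\mapsto\prod t_i^{-\nu_i}$. We give it an inner product with $\tau_\nu(c^*)=\tau_\nu(c)^*$. For a finite compactly supported measure $m$ on $\cP$, put $\tau_m=\int^\oplus\tau_\nu\,dm$. The differences $\nu_i-\nu_{i+1}$ record the $\SL(p,\F)$-type, and $\sum\nu_i$ records the action of the positive scalars. So, by the spectral theorem, $\tau_m$ determines the class of $m$ and has commutant $L^\infty(m)$.

\begin{lemma}\label{regular}
On a regular subspace $\cK$, the representation $\tau$ extends to a norm-continuous representation of $L$ with $\tau(c^*)=\tau(c)^*$ and
\begin{equation}\label{growth}
\|\tau(c)\|\le\max(1,\|c^{-1}\|)^{\|S|_\cK\|}.
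\end{equation}
If $\cK$ has a cyclic vector fixed by $M_LN_L$ or by $K_L$, then $\tau|_\cK\cong\tau_m$ for a finite compactly supported measure $m$ on $\cP$.
\end{lemma}

\begin{proof}
Put $\tau(c)=t^S\tau(tc)$ for any $t\ge\max(1,\|c^{-1}\|)$. This is a well-defined, strongly continuous $*$-representation, and it satisfies \eqref{growth}. For Hermitian $Y$, the operators $\tau(\exp tY)$, $t\in\R$, form a group of bounded self-adjoint operators, so $d\tau(Y)$ is bounded. The $Y$ for which $d\tau(Y)$ is bounded form a Lie algebra. It contains the Hermitian matrices and the Lie algebra of $Z$, and these generate the Lie algebra of $L$. Hence $\tau$ is norm continuous.

The complexification of $d\tau$ is bounded and skew-adjoint on the compact dual of $\mathfrak{sl}(p,\F)$. Therefore $\cK$ is a finite sum of isotypic components $V\otimes\mathcal M_V$, with $V$ irreducible and finite-dimensional, and $S$ acts on the spaces $\mathcal M_V$. By Theorem~\ref{CH}, the given cyclic vector has the form $\sum v_V\otimes b_V$, and only spherical $V$ occur. Each $b_V$ is then cyclic for $S$, and the spectral theorem finishes the proof.
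\end{proof}

\subsection{Construction of Conical Vectors}
Let $\cT=\{gx_0c:g\in G_\infty,\ c\in L\}$. Equivalently, $\cT$ consists of the matrices $\binom1z a$ with $a\in L$ and $\|z\|<1$. Let $\cK$ be regular, and let $\cH_\cK$ be the closed $G_\infty$-invariant subspace it generates. For $X=gx_0c$ and $u\in\cK$, put $W(X)u=\pi(g)\tau(c)u$. By \eqref{coefficient},
\begin{equation}\label{kernel}
\ip{W(X)u}{W(X')u'}=\ip{\tau([X,X'])u}{u'}.
\end{equation}
This shows that $W(X)u$ depends only on $X$ and $u$. It is a smooth vector for each $G_n$, because the right-hand side is smooth in $X$ and $X'$.

Let $\cD(L)$ be the convolution algebra of smooth compactly supported measures on $L$. For $f\in C_c^\infty(G_n)$, let $\tilde f$ be the image of $f(g)\,dg$ under $g\mapsto[gx_1,x_0]$. Since $[gqx_1,x_0]=[gx_1,x_0]\,\omega(q)$ for $q\in Q_n$, this map is a submersion of $G_n$ onto $L$. Hence $f\mapsto\tilde f$ maps $C_c^\infty(G_n)$ onto $\cD(L)$.

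\begin{lemma}\label{boundary}
Let $\cK$ be regular, let $b\in\cK$, and let $n\ge2p+1+2\|S|_\cK\|$. As $r\uparrow1$, the vectors $W(x_r)b$ converge weakly to a distribution vector $\eta_b\in\cH_n^{-\infty}$, and
\begin{equation}\label{etab}
\ip{\eta_b}{W(X)u}=\ip{\tau([x_1,X])b}{u},\qquad P\pi(f)\eta_b=\tau(\tilde f)b
\end{equation}
for $X\in\cT$, $u\in\cK$ and $f\in C_c^\infty(G_n)$. For $q\in\bigcup_jQ_j$ one has $\pi(q)\eta_b=\eta_{\tau(\omega(q))b}$. In particular, $\eta_b$ is conical if $b$ is $M_LN_L$-fixed. If $b$ is cyclic in $\cK$, then $\eta_b$ is cyclic in $\cH_\cK$.
\end{lemma}

\begin{proof}
Let $K'_n=K'\cap G_n$, and let $E\subset G_n$ be compact with $K'_nE=E$. We claim that
\begin{equation}\label{integral}
\sup_{r<1}\int_E\|\tau([gx_r,x_r])\|\,dg<\infty .
\end{equation}
For $g\in E$ write $gx_r=\binom1z a$. Here $\|z\|\le1$, and $a$ stays in a compact subset of $L$. Write $z=k'\iota z_0$ with $k'\in K'_n$ and a $p\times p$ matrix $z_0$ of norm at most $1$. For $k\in K'_n$,
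\[
[kgx_r,x_r]=(1-r\,\iota^*kk'\iota\,z_0)\,a .
\]
By \eqref{growth} and the invariance of Haar measure, it suffices to show that $(1-\|\iota^*k\iota\|)^{-\|S|_\cK\|}$ is integrable over $K'_n$. The corner $y=\iota^*k\iota$ of a Haar-distributed $k$ has density proportional to
\[
\det(1-y^*y)^{d(n-2p+1)/2-1},\qquad d=\dim_\R\F,
\]
on the ball $\|y\|<1$, where $\det$ is the product of the $p$ eigenvalues (see \cite{Ne}). The determinant is at most $2(1-\|y\|)$, and the exponent is at least $\|S|_\cK\|$. This proves \eqref{integral}.

For $f\in C_c(G_n)$ we have
\[
\|\pi(f)W(x_r)b\|^2=\int(f^**f)(g)\,\ip{\tau([gx_r,x_r])b}{b}\,dg,
\]
which is bounded in $r$ by \eqref{integral}. By (D2), there are $C$ and $s$ such that $|\ip{W(x_r)b}{w}|\le C\|w\|_s$ for all $r<1$ and all $G_n$-smooth $w$. These functionals vanish on $\cH_\cK^\perp$, and by \eqref{kernel} they converge on the vectors $W(X)u$. By (D1) they converge on all $G_n$-smooth vectors. The limit satisfies the first formula of \eqref{etab}, which determines it and gives the formula for $\pi(q)\eta_b$.

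Since $P\cH_\cK=\cK$, the second formula follows from $\ip{\pi(g)\eta_b}{u}=\ip{\tau([gx_1,x_0])b}{u}$. Finally, the subrepresentation generated by $\eta_b$ lies in $\cH_\cK$ and is stable under $P$. It therefore contains $\tau(\cD(L))b$, and the last assertion follows.
\end{proof}

\subsection{Exhaustion of Conical Vectors}
We now show that every conical distribution vector arises in this way. The result is analogous to the Borel--Casselman theorem relating Jacquet modules to Iwahori-fixed vectors \cite{Bo}. The proof uses the extra dimensions in $G_\infty$ to move any two maximal isotropic subspaces of $\F^{p,n}$ into general position simultaneously.

\begin{theorem}\label{exhaustion}
Let $\eta$ be a conical distribution vector of order at most $s$ in a unitary representation of $G_\infty$. Then $\eta=\eta_b$, where $b$ is an $M_LN_L$-fixed cyclic vector of a regular subspace $\cK$ with $\|S|_\cK\|\le2s$.
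\end{theorem}

\begin{proof}
Fix $n\ge2p+4s+1$ such that $\eta$ has order at most $s$ for $G_n$. For $f\in C_c^\infty(G_n)$ put $u_f=\pi(f)\eta\in\cH$. This vector is fixed by $K'(n)$.

\smallskip
\emph{Step 1: the open Bruhat cell.} Put $\gamma(g)=[gx_1,x_1]$, and let $\Omega\subset G_{4n}$ be the open set on which $\gamma$ is invertible. If $gx_1=\binom1z a$, then $\gamma(g)=(1-\iota^*z)a$ with $\|\iota^*z\|\le1$, so $\gamma(\Omega)\subset L$. Since $\gamma(gq)=\gamma(g)\omega(q)$, the map $\gamma:\Omega\to L$ is a surjective submersion.

Its fibers are double cosets of $R_{4n}$. Indeed, if $\gamma(g)=\gamma(g')\in L$, Witt's theorem gives an isometry carrying $(x_1,gx_1)$ to $(x_1,g'x_1)$. We can correct its determinant on the orthogonal complement of these $2p$ vectors. It then lies in $G_{4n}$, because for $\F=\R$ an isometry fixing $x_1$ preserves the orientation of positive $p$-planes.

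The distribution $h\mapsto\ip{\pi(h)\eta}{\eta}$ on $G_{4n}$ is $R_{4n}$-biinvariant. Hence there is a continuous linear functional $F$ on $\cD(L)$ such that
\[
\ip{\pi(h)\eta}{\eta}=F(\gamma_*(h\,dg))\qquad(h\in C_c^\infty(\Omega)).
\]
Let $f,f'\in C_c^\infty(G_n)$, and let $g\in G_{4n}$ be such that $[gxx_1,yx_1]$ is invertible for all $x\in\operatorname{supp}f$ and $y\in\operatorname{supp}f'$. This is an open condition on $g$. Let $\psi_g$ be the image of $f(x)\overline{f'(y)}\,dx\,dy$ under the submersion $(x,y)\mapsto[gxx_1,yx_1]$. Then $\psi_g\in\cD(L)$ depends continuously on $g$. Taking $h=f'^**h_j*f$, where $h_j$ approximates the point mass $\delta_g$, we obtain
\begin{equation}\label{cell}
\ip{\pi(g)u_f}{u_{f'}}=F(\psi_g).
\end{equation}

Let $c\in L^+$ and choose $g_c\in G_n$ with $[g_cx_0,x_0]=c$. Two applications of Lemma~\ref{swap} give
\[
\ip{\tau(c)Pu_f}{Pu_{f'}}=\ip{\pi(g_ck_n)u_f}{Pu_{f'}}=\ip{\pi(k_{2n}g_ck_n)u_f}{u_{f'}}.
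\]
For $x,y\in G_n$ we have $[k_{2n}g_ck_nxx_1,yx_1]=[yx_1,x_0]^*\,c\,[xx_1,x_0]$, which is invertible. Write $\phi^\sharp$ for the image of $\bar\phi\in\cD(L)$ under $c\mapsto c^*$. Then \eqref{cell} gives
\begin{equation}\label{F}
\ip{\tau(c)Pu_f}{Pu_{f'}}=F\bigl((\tilde f')^\sharp*\delta_c*\tilde f\bigr).
\end{equation}

\smallskip
\emph{Step 2: if $Pu_f=0$ for all $f$, then $\eta=0$.} By \eqref{F}, the functional $F$ then vanishes on all convolution products, so $F=0$. For $0<\vartheta<\pi/2$ let
\[
k(\vartheta)=\begin{pmatrix}\cos\vartheta\,1_n&-\sin\vartheta\,1_n\\ \sin\vartheta\,1_n&\cos\vartheta\,1_n\end{pmatrix}\in K'.
\]
For $x,y\in G_n$ write $xx_1=\binom1z a$ and $yx_1=\binom1{z'}a'$. Then $\|z\|=\|z'\|=1$, so
\[
[k(\vartheta)xx_1,yx_1]=a'^*(1-\cos\vartheta\,z'^*z)\,a
\]
is invertible. By \eqref{cell}, $\ip{\pi(k(\vartheta))u_f}{u_f}=0$. Letting $\vartheta\to0$ gives $u_f=0$ for all $f$, and hence $\eta=0$.

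\smallskip
\emph{Step 3: the subspace $\cK$.} By \eqref{F} with $c=1$, the formula $B(\tilde f)=Pu_f$ defines a continuous linear map $B:\cD(L)\to\cH_0$. Let $\cK$ be the closure of its range. For $c\in L^+$, each of the four inner products in the expansion of $\|\tau(c)B(\phi)-B(\delta_c*\phi)\|^2$ equals $F(\phi^\sharp*\delta_{c^*c}*\phi)$. Hence
\begin{equation}\label{left}
\tau(c)B(\phi)=B(\delta_c*\phi),
\end{equation}
and $\cK$ is invariant. From the definition of $B$ we also have
\begin{equation}\label{right}
B(\tilde f*\delta_{\omega(q)})=P\pi(f)\pi(q)\eta\qquad(q\in Q_n).
\end{equation}
In particular, $B$ is invariant under right translation by $M_LN_L$. The Haar measure of $Z\subset M_L$ commutes with $\cD(L)$, so \eqref{left} shows that $Z$ acts trivially on $\cK$.

For $t\ge1$, let $a_t\in A$ satisfy $\omega(a_t)=t^{-1}$. Then $\|\Ad(a_t)\|\le t^2$, so (D3) gives $\|\pi(f)\pi(a_t)\eta\|\le C_ft^{2s}$. Scalars are central in $L$, so \eqref{left} and \eqref{right} give
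\[
B(\tilde f)=t^{-S}P\pi(f)\pi(a_t)\eta .
\]
Thus $\|t^SB(\tilde f)\|\le C_ft^{2s}$ for all $t\ge1$. This forces the spectral measure of $B(\tilde f)$ to be supported in $[0,2s]$. Hence $\cK$ is regular and $\|S|_\cK\|\le2s$.

\smallskip
\emph{Step 4: the vector $b$.} Extend $\tau|_\cK$ to $L$ by Lemma~\ref{regular}. Since $L^+$ generates $L$, equation \eqref{left} holds for all $c\in L$, and so $\tau(\phi)B(\phi')=B(\phi*\phi')$. By norm continuity, $\tau(\phi_0)$ is invertible for some $\phi_0\in\cD(L)$. If $\phi_j$ is an approximate identity, then
\[
B(\phi_j)=\tau(\phi_0)^{-1}B(\phi_0*\phi_j)\longrightarrow b:=\tau(\phi_0)^{-1}B(\phi_0).
\]
It follows that $B(\phi)=\lim B(\phi*\phi_j)=\tau(\phi)b$. So $b$ is cyclic in $\cK$, and it is $M_LN_L$-fixed because $B$ is right invariant under $M_LN_L$.

By Lemma~\ref{boundary} and the choice of $n$, the distribution vector $\eta-\eta_b$ is conical and lies in $\cH_n^{-\infty}$. It satisfies $P\pi(f)(\eta-\eta_b)=0$ for all $f\in C_c^\infty(G_n)$. Steps 1 and 2 did not use the order, so they apply to $\eta-\eta_b$ and show that it is zero.
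\end{proof}

\subsection{Classification in Finite Rank}
For $\nu\in\cP$, let $\ell$ be the number of indices $i$ with $\nu_i>\nu_p$. Let $\cW\subset\cP$ be the closed subset defined by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}\hline
$G_\infty$ & Condition for $\nu\in\cW$\\ \hline\hline
$\SO_0(p,\infty)$ & $\nu_p\in\{\ell,\ell+1,\dots,p-1\}\cup(p-1,\infty)$\\ \hline
$\SU(p,\infty)$ & $\nu_p\in\{2\ell,2\ell+2,\dots,2p-2\}\cup(2p-2,\infty)$\\ \hline
$\Sp(p,\infty)$ & $\nu_p\in\{4\ell,4\ell+2,\dots,4p-2\}\cup(4p-2,\infty)$\\ \hline
\end{tabular}
\end{center}
By Lemma~\ref{positive}, $\cW$ is the set of $\nu\in\cP$ for which the kernel $\ip{\tau_\nu([X,X'])u}{u'}$, $X,X'\in\cT$, is positive definite.

For $\nu\in\cW$, this kernel defines a Hilbert space spanned by vectors $W(X)u$ that satisfy \eqref{kernel} with $\tau=\tau_\nu$. The formula $\rho_\nu(g)W(X)u=W(gX)u$ defines a unitary representation of $G_\infty$. In the same way, a finite compactly supported measure $m$ on $\cW$ gives a representation $\rho_m$ with kernel $\tau_m([X,X'])$. Then $\rho_m\cong\int^\oplus\rho_\nu\,dm$, because the sections $\nu\mapsto W(X)u(\nu)$ are total in the direct integral and have the required inner products.

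\begin{theorem}\label{finite}
Suppose that $G_\infty/K_\infty$ has finite rank.
\begin{enumerate}
\item Up to equivalence, the unitary conical representations of $G_\infty$ are the $\rho_m$, where $m$ is a nonzero finite Borel measure with compact support in $\cW$.
\item One has $\rho_m\cong\rho_{m'}$ if and only if $m$ and $m'$ have the same null sets. The commutant of $\rho_m$ is $L^\infty(m)$.
\item An irreducible unitary representation is conical if and only if it is spherical, and this happens if and only if it is equivalent to some $\rho_\nu$, $\nu\in\cW$.
\item The conical distribution vectors of $\rho_\nu$ form a line, on which $A$ acts with weight $-\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider $\rho_m$. By \eqref{kernel} we have $W(Xc)=W(X)\tau_m(c)$, so the range of the isometry $W(x_0)$ generates the representation. If $X,X'\in\cT$ have upper blocks $a,a'$, then $[k_nX,X']=a'^*a$ for large $n$. Lemma~\ref{swap} therefore gives $PW(X)=W(x_0)\tau_m(a)$. So $W(x_0)$ identifies $\tau_m$ with the representation $\tau$ on $\cH_0$, and $\cH_0$ is regular. Assertion (2) now follows from the corresponding statements for $\tau_m$ in Section~\ref{semigroup}.

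The direct integral $b$ of unit $M_LN_L$-fixed vectors is cyclic for $\tau_m$. By Lemma~\ref{boundary}, $\eta_b$ is a cyclic conical distribution vector for $\rho_m$.

Conversely, let $\pi$ be conical. By Theorem~\ref{exhaustion} and Lemma~\ref{regular}, it is generated by a regular subspace $\cK$ with $\tau|_\cK\cong\tau_m$, where $m$ has compact support in $\cP$. By \eqref{kernel}, the kernel $\tau_m([X,X'])$ is positive definite. Let $\nu$ lie in the support of $m$. All $\tau_{\nu'}$ with $\nu'$ near $\nu$ act on the same space and depend continuously on $\nu'$. For each small neighborhood $O$ of $\nu$, the kernel
\[
\frac1{m(O)}\int_O\tau_{\nu'}([X,X'])\,dm(\nu')
\]
is positive definite. Shrinking $O$ gives $\nu\in\cW$. Now \eqref{kernel} shows that $\pi\cong\rho_m$, which proves (1).

By (1) and (2), the irreducible conical representations are the $\rho_\nu$. The group $K_\infty$ acts on $\cH_0$ through $K_\infty/K'\cong K_L$, and $\tau_\nu$ has a $K_L$-fixed vector by Theorem~\ref{CH}. So $\rho_\nu$ is spherical. Conversely, let $\pi$ be irreducible and spherical. Then $\tau$ is irreducible and has a $K_L$-fixed vector. Hence $S$ is a scalar and the normal subgroup $Z\subset K_L$ acts trivially. By Lemma~\ref{regular}, $\tau\cong\tau_\nu$ for some $\nu\in\cP$. By \eqref{kernel}, $\nu\in\cW$ and $\pi\cong\rho_\nu$. This proves (3).

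Finally, (4) follows from Theorem~\ref{exhaustion} and Lemma~\ref{boundary}, since the $M_LN_L$-fixed vectors of $\tau_\nu$ form a line of weight $-\nu$.
\end{proof}

\section{Closing Remarks and Further Research}

Theorem~\ref{compact} puts no condition on the direct system. Theorems~\ref{infinite} and~\ref{finite} cover every infinite-dimensional limit of irreducible spaces, and so include all the classical systems listed in \cite{DO}. We have not treated reducible spaces on the noncompact-type side. Some restriction is needed for an explicit answer there, because a constant system already has the whole spherical unitary dual of $G_1$ among its conical representations. Systems with a growing number of simple factors remain open.

Theorem~\ref{infinite} concerns functionals that are continuous on the space of all smooth vectors. A theory of horocycle spaces in infinite rank, such as the one proposed in \cite[Section 7]{DO}, would therefore need a smaller space of test vectors or a finer topology. It would also be interesting to find the best constant in Theorem~\ref{order}.

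\section{Appendix: The Systems of Finite Rank}

\subsection{Reduction to the Standard Inclusions}

\begin{lemma}\label{standard}
Suppose that the $\fg_n$ are simple, that $\dim\fg_n\to\infty$, and that the rank is $p<\infty$. After finitely many terms are discarded, the system is isomorphic to a cofinal part of one of the standard systems $\mathfrak{so}(p,n)$, $\mathfrak{su}(p,n)$, $\mathfrak{sp}(p,n)$, with constant $\fa_n$ and $\Sigma_n^+$.
\end{lemma}

\begin{proof}
For large $n$ the space $\fa_n=\fa$ is constant. By Cartan's classification, $\fg_n$ is then the special unitary algebra of $\F_n^{p,q_n}$ with $q_n-p\ge5$. Put $d_n=\dim_\R\F_n$. The multiplicities of $e_i\pm e_j$, $e_i$ and $2e_i$ are $d_n$, $d_n(q_n-p)$ and $d_n-1$. The root spaces increase with $n$, and the $\pm e_i$ are the only roots of multiplicity greater than $4$. So the set of these functionals does not depend on $n$, and $d_n$ is nondecreasing. Thus $\F_n=\F$ and the root system are eventually constant. So is $\Sigma_n^+$, since $\Sigma_n^+\subset\Sigma_{n+1}^+$.

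In the natural complex module of $\fg_{n+1}$, the nonzero $\fa$-weights are the $\pm e_i$. They have multiplicity $2$ if $\F=\HH$ and multiplicity $1$ otherwise. Consider a nontrivial irreducible $\fg_n$-submodule. Its highest restricted weight is the dominant element of $\{\pm e_i\}$. The special unitary algebra of $\F^{q_n-p}$ lies in $\fm_n$ and acts trivially on that weight space, because the space has dimension at most $2$. These two facts determine the highest weight: the submodule is the natural module of $\fg_n$ or its dual. By the multiplicities, there is exactly one nontrivial constituent.

Hence $\F^{p,q_{n+1}}$ is the orthogonal sum of a copy of $\F^{p,q_n}$ and a negative definite space on which $\fg_n$ acts trivially. This decomposition is compatible with the Cartan involutions, since $\fg_n$ is $\theta$-stable. Choosing bases inductively makes all the inclusions standard.
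\end{proof}

\subsection{Positivity of the Kernels}
The next lemma follows from the classification of unitary highest-weight modules \cite{Ol80,EHW}. We include a short proof in our normalization.

\begin{lemma}\label{positive}
Let $\nu\in\cP$. The kernel $\ip{\tau_\nu([X,X'])u}{u'}$, $X,X'\in\cT$, is positive definite if and only if $\nu\in\cW$.
\end{lemma}

\begin{proof}
Let $\kappa_1\ge\dots\ge\kappa_r$ be real numbers with integer differences. Let $(\sigma_\kappa,V_\kappa)$ be the irreducible holomorphic representation of the universal cover of $\GL(r,\C)$ with highest weight $\kappa$, with $\sigma_\kappa(c^*)=\sigma_\kappa(c)^*$. We claim that for complex $r\times q$ matrices $z,w$ of norm less than $1$,
\begin{equation}\label{expansion}
\ip{\sigma_\kappa(1-zw^*)^{-1}u}{u'}=\sum_{j\ge0}\frac1{j!}\ip{T_j(z^{\otimes j}\otimes u)}{w^{\otimes j}\otimes u'}.
\end{equation}
Here $T_j$ acts on the $\GL(r)$-type $\kappa+\beta$ in $S^j(\C^r\otimes\C^q)\otimes V_\kappa$ by the scalar
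\begin{equation}\label{scalar}
\prod_{i=1}^r(\kappa_i-i+1)_{\beta_i},\qquad (x)_b=x(x+1)\cdots(x+b-1).
\end{equation}

Suppose first that $\kappa_r>r-1$. Let $d^*x$ be the suitably normalized invariant measure on the positive definite matrices. Then
\[
\int e^{-\operatorname{tr}(xy)}\sigma_\kappa(x)\,d^*x=\prod_i\Gamma(\kappa_i-i+1)\;\sigma_\kappa(y)^{-1}\qquad(y+y^*>0).
\]
For $y=1$ the left side is a scalar by Schur's lemma, and its value on a highest-weight vector is Gindikin's integral \cite[Theorem VII.1.1]{FK}. The general case follows by a change of variables and analytic continuation. Now put $y=1-zw^*$, expand $e^{\operatorname{tr}(xzw^*)}$, and apply the case $y=1$ to each type $\kappa+\beta$. This gives \eqref{expansion}. If $\kappa$ is replaced by $\kappa+(t,\dots,t)$, the Taylor coefficients of both sides are polynomials in $t$. So the claim holds for all $\kappa$.

By Pieri's rule, the $\beta$ that occur as $j$ and $q$ vary are the elements of $(\Z^+)^r$ for which $\kappa+\beta$ is dominant. Let $l$ be the number of $i$ with $\kappa_i>\kappa_r$. All the scalars \eqref{scalar} are nonnegative if and only if
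\begin{equation}\label{range}
\kappa_r\in\{l,l+1,\dots,r-1\}\cup(r-1,\infty).
\end{equation}
Indeed, if $\kappa_r>r-1$, all factors are positive. If $\kappa_r$ is an integer in $[l,r-1]$, a negative factor can occur only in a row $i>\kappa_r+1$. Dominance then forces $\beta_{\kappa_r+1}>0$, and the product vanishes. If $\kappa_r<l$, adding one box in row $l+1$ gives a negative scalar. If $\kappa_r\in(l,r-1)$ is not an integer, adding one box in each of the rows $l+1,\dots,\lfloor\kappa_r\rfloor+2$ does so.

The kernel of the lemma is positive definite if and only if $\tau_\nu(1-w^*z)$ is positive definite on the unit ball of $\F$-matrices. The representation $\tau_\nu$ is given as follows.
\begin{itemize}
\item For $\F=\R$, we have $\tau_\nu(c)=\sigma_\kappa(c^{\mathrm T})^{-1}$ with $r=p$ and $\kappa=\nu$.
\item For $\F=\HH$, the same formula holds with $c$ written as a complex matrix, $r=2p$ and $\kappa=\frac12(\nu_1,\nu_1,\dots,\nu_p,\nu_p)$. Here $l=2\ell$.
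\item For $\F=\C$, we have $\tau_\nu(c)=\sigma_\kappa(c^{\mathrm T})^{-1}\otimes\sigma_\kappa(\bar c^{\mathrm T})^{-1}$ with $r=p$ and $\kappa=\nu/2$.
\end{itemize}
After transposition, our kernel is thus the restriction of \eqref{expansion} to a real form of the matrix space. For $\F=\C$ it is the restriction of the tensor square of \eqref{expansion} to the real form $\{(z,\bar z)\}$. If all $T_j\ge0$, the restriction is positive definite. Conversely, derivatives at the origin along a real form span all symmetric tensors over $\C$, so positivity of the restriction implies that all $T_j\ge0$. For $\F=\C$ this uses $T_0=1$. In each of the three cases, \eqref{range} is the condition that defines $\cW$.
\end{proof}

\end{document}
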